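\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VN}{\mathcal{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{Im}

\title[L\"uck approximation and graphs of groups]{L\"uck approximation, analytic zero divisors and graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the L\"uck approximation conjecture over $\C$, with no restriction on the approximating groups, passes from the vertex groups of a graph of groups with finite edge groups to its fundamental group $G$. In particular, it is closed under free products, and it holds for every free product of amenable, locally indicable and finitely presented simple groups. The proof writes the von Neumann rank of a matrix over $\C[G]$ as a finite alternating sum of ranks of matrices over the vertex and edge group algebras, in such a way that the same sum is an upper bound for every Sylvester rank function. No integrality of ranks and no bound on torsion is assumed. It follows that the independence conjecture passes to $G$ as well, and that the ranks over $G$ generate the same subgroup of $\R$ as the ranks over the vertex groups. We also show that Linnell's analytic zero divisor conjecture is closed under free products.
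\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a countable group, and write $\rk_G(A)$ for the von Neumann rank of a matrix $A$ over $\C[G]$. An \emph{approximation of $G$} is a sequence of maps $\varphi_k\colon G\to G_k$ to countable groups such that, for all $g,h\in G$ and $f\in G\setminus\{1\}$,
\[
\varphi_k(gh)=\varphi_k(g)\varphi_k(h)\quad\text{and}\quad \varphi_k(f)\neq 1
\]
once $k$ is large enough. The basic example is the sequence of quotients by a chain of normal subgroups with trivial intersection. For finitely generated $G$, approximations correspond to sequences converging to $G$ in the space of marked groups. We extend $\varphi_k$ linearly and entrywise to matrices, and call $(\varphi_k)$ \emph{convergent over} a subfield $K\subseteq\C$ if
\[
\lim_{k\to\infty}\rk_{G_k}(\varphi_k(A))=\rk_G(A)
\]
for every matrix $A$ over $K[G]$. The \emph{L\"uck approximation conjecture for $G$ over $K$} asserts that every approximation of $G$ is convergent over $K$; see \cite[Chapter 13]{Luck02} and \cite{JL20}. It implies that the $L^2$-Betti numbers of a free cocompact $G$-CW complex $X$ are the limits of those of the $G/L_k$-complexes $X/L_k$, for every chain of normal subgroups $L_k$ with trivial intersection.

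Most known results restrict the groups $G_k$. L\"uck \cite{Luck94} proved convergence over $\Q$ for chains of finite quotients. After work of Dodziuk--Linnell--Mathai--Schick--Yates \cite{DLMSY03} and Elek--Szab\'o \cite{ES05}, among others, Jaikin-Zapirain \cite{Jai19} proved convergence over $\C$ when all the $G_k$ are sofic. Non-sofic groups are now known to exist, see for instance \cite{OAI26}, so this is a real restriction. For arbitrary $G_k$ much less is known. Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL20} proved the conjecture over $\C$ for locally indicable groups, and the amenable case follows from dimension flatness (see Lemma \ref{lem:known}). To our knowledge, it has been open whether a free product of groups satisfying the conjecture satisfies it too. We show that it does.

\begin{thm}\label{thm:approx}
Let $\mathscr G_\Gamma=(G_v,G_e)$ be a graph of groups with finite edge groups and countable fundamental group $G$. An approximation of $G$ is convergent over $\C$ if and only if its restriction to each $G_v$ is. In particular, if every $G_v$ satisfies the L\"uck approximation conjecture over $\C$, then so does $G$.
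\end{thm}

This has two unconditional consequences. The second one allows arbitrary vertex groups.

\begin{cor}\label{cor:examples}
Let $G$ be as in Theorem \ref{thm:approx}.
\begin{enumerate}[label=(\roman*)]
\item If each $G_v$ is amenable, locally indicable, or finitely presented and simple, then $G$ satisfies the L\"uck approximation conjecture over $\C$.
\item Let $L_1\geqslant L_2\geqslant\cdots$ be normal subgroups of $G$ with trivial intersection, such that $L_1\cap G_v=1$ for all $v$. Then for every free cocompact $G$-CW complex $X$ and every $i\geq 0$,
\[
\beta_i^{(2)}(X,G)=\lim_{k\to\infty}\beta_i^{(2)}(X/L_k,G/L_k)=\inf_k\beta_i^{(2)}(X/L_k,G/L_k).
\]
\end{enumerate}
\end{cor}

The inequality $\liminf_k\rk_{G_k}(\varphi_k(A))\geq\rk_G(A)$ always holds. We obtain the opposite one from an algebraic upper bound on ranks that is attained by $\rk_G$. Sylvester matrix rank functions are recalled in Section \ref{subsec:sylv}.

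\begin{thm}\label{thm:formula}
Let $G$ be as in Theorem \ref{thm:approx} and let $A$ be a matrix over $\C[G]$. There are matrices $A_1,\dots,A_r$, each over some $\C[G_v]$, and $B_1,\dots,B_s$, each over some $\C[G_e]$, such that
\begin{equation}\label{eq:main}
\rho(A)\leq\sum_{i=1}^r\rho(A_i)-\sum_{j=1}^s\rho(B_j)
\end{equation}
for every Sylvester matrix rank function $\rho$ on $\C[G]$, with equality for $\rho=\rk_G$. In particular, if $\rho$ agrees with $\rk_G$ on every $\C[G_v]$, then $\rho\leq\rk_G$.
\end{thm}

Maximality statements of this kind were known under extra hypotheses on the factors. For free groups this goes back to Linnell \cite{Lin93}. Arizmendi, C\'ebron, Speicher and Yin \cite{ACSY24} showed that free independence maximizes the rank among tuples of normal operators with prescribed atoms. S\'anchez-Peralta \cite{San24} treated graphs of groups with finite edge groups and bounded torsion whose vertex groups satisfy the strong Atiyah conjecture. He proved that conjecture for $G$ and described the $\ast$-regular closure of $\C[G]$ as a universal localization. See \cite{Arb26} for recent work on the strong Atiyah conjecture with arbitrary edge groups. Theorem \ref{thm:formula} assumes nothing about the vertex groups, and its matrices have entries in the group algebras themselves.

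Our next application concerns base change. The \emph{independence conjecture for $G$} says that $\rk_G(\alpha(A))=\rk_G(A)$ for every matrix $A$ over $\C[G]$ and every field automorphism $\alpha$ of $\C$, applied to the coefficients. It holds for sofic groups \cite{Jai19} and for locally indicable groups \cite{JL20}.

\begin{thm}\label{thm:base}
Let $G$ be as in Theorem \ref{thm:approx}, assume that every $G_v$ satisfies the independence conjecture, and let $K\subseteq\C$ be a subfield. Then:
\begin{enumerate}[label=(\roman*)]
\item $G$ satisfies the independence conjecture;
\item every eigenvalue on $\ell^2(G)^n$ of a matrix in $\Mat_n(K[G])$ is algebraic over $K$; and
\item Theorems \ref{thm:approx} and \ref{thm:formula} hold with $K$ in place of $\C$.
\end{enumerate}
\end{thm}

For $K=\overline{\Q}$, part (ii) is the algebraic eigenvalue property of \cite{DLMSY03}.

Let $\Lambda_K(G)$ be the additive subgroup of $\R$ generated by the von Neumann ranks of matrices over $K[G]$. It need not be discrete. The next result determines this group exactly, and not only its closure.

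\begin{cor}\label{cor:values}
Let $G$ be as in Theorem \ref{thm:approx}. Then $\Lambda_\C(G)=\sum_v\Lambda_\C(G_v)$. If the vertex groups satisfy the independence conjecture, for instance if they are sofic, then $\Lambda_K(G)=\sum_v\Lambda_K(G_v)$ for every subfield $K\subseteq\C$.
\end{cor}

For example, rationality of all ranks over $\C$ is preserved by free products. When the denominators are bounded we recover the case $K=\C$ of \cite[Theorem 1.1]{San24}.

Finally, Linnell's \emph{analytic zero divisor conjecture} \cite[Conjecture 8.1]{Lin98} says that if $G$ is torsion-free, then $\xi a\neq0$ for all non-zero $\xi\in\ell^2(G)$ and $a\in\C[G]$. It is known for right orderable groups \cite{Lin92}. It also follows from the strong Atiyah conjecture over $\C$, and so holds for torsion-free hyperbolic groups by Bunina, Miasnikov and Muliarchyk \cite{BMM26}. Put
\[
\gamma(G):=\inf\{\rk_G(a):0\neq a\in\C[G]\}.
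\]
The conjecture for $G$ is the equality $\gamma(G)=1$. It makes no assertion about the integrality of ranks of matrices, so \cite{San24} does not apply to it.

\begin{thm}\label{thm:zero}
Let $G$ be the free product of a non-empty countable family of countable groups $H_i$. Then $\gamma(G)=\inf_i\gamma(H_i)$. In particular, the analytic zero divisor conjecture is closed under free products.
\end{thm}

The proofs combine two existing ideas. The first is to resolve a module using the translates of a finite subtree of the Bass--Serre tree. This is the technique of Mayer--Vietoris presentations of Waldhausen \cite{Wal78} and Dicks \cite{Dic77}. The second is to cut a square-summable vector along an edge of the tree. It is a geometric form of the dual operator argument of Mai, Speicher and Yin \cite{MSY23}, which was extended to amalgams over finite groups in \cite[Section 3]{San24}.

\subsection*{Organization of the paper}
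Section \ref{sec:prelim} fixes notation and collects standard facts. In Section \ref{sec:tree} we compute the dimension of a space defined by conditions at the vertices of the Bass--Serre tree, and deduce Theorem \ref{thm:formula}. Section \ref{sec:approx} contains the applications to approximation and base change, and Section \ref{sec:zero} the proof of Theorem \ref{thm:zero}. Section \ref{sec:comments} records what the method leaves open.

\section{Preliminaries}\label{sec:prelim}

All groups are countable and all modules are left modules. Matrices act on row vectors by right multiplication.

\subsection{Sylvester rank functions}\label{subsec:sylv}

A \emph{Sylvester matrix rank function} on a unital ring $R$ is a function $\rho$ from matrices over $R$ to $\R_{\geq0}$ such that, whenever the sizes match:
\begin{enumerate}[label=(\roman*)]
\item $\rho(0)=0$ and $\rho(1)=1$;
\item $\rho(AB)\leq\min\{\rho(A),\rho(B)\}$;
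\item $\rho\left(\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right)\geq\rho(A)+\rho(B)$, with equality when $C=0$.
\end{enumerate}
By \cite{Mal80} (see also \cite[Section 2]{JL20}), the formula
\[
\dim_\rho(R^n/R^mA):=n-\rho(A),\qquad A\in\Mat_{m\times n}(R),
\]
defines an isomorphism invariant of finitely presented modules. It is additive on direct sums, and for an exact sequence $M_1\to M_2\to M_3\to0$ of finitely presented modules it satisfies
\begin{equation}\label{eq:sylv}
\dim_\rho M_3\leq\dim_\rho M_2\leq\dim_\rho M_1+\dim_\rho M_3.
\end{equation}

\subsection{The von Neumann dimension}

By a \emph{Hilbert $G$-module} we mean a unitary representation of $G$ that embeds in some $\ell^2(G)^n$, where $G$ acts by left translation. We use the following properties of its von Neumann dimension $\dim_G$; see \cite[Theorem 1.12 and Lemma 1.24]{Luck02}.
\begin{enumerate}[label=(D\arabic*)]
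\item $\dim_G\ell^2(G)^n=n$, and only the zero module has dimension zero.
\item If $\delta\colon U\to V$ is a bounded equivariant map of Hilbert $G$-modules, then $\dim_GU=\dim_G\ker\delta+\dim_G\overline{\im\delta}$.
\item Let $X$ be a $G$-set with finitely many orbits. Suppose that $G$ acts unitarily on a Hilbert sum $U=\bigoplus_{x\in X}U_x$, that $gU_x=U_{gx}$, and that each $U_x$ is a Hilbert module over the stabilizer $G_x$. Then $U$ is a Hilbert $G$-module and $\dim_GU=\sum_x\dim_{G_x}U_x$, where $x$ runs over orbit representatives.
\end{enumerate}
For $A\in\Mat_{m\times n}(\C[G])$, the rank $\rk_G(A)$ is the dimension of the closure of $\C[G]^mA$ in $\ell^2(G)^n$. This is a Sylvester matrix rank function. By (D3), it restricts to $\rk_H$ on $\C[H]$ for every $H\leqslant G$.

\subsection{Approximations}

The inequality in the next lemma is usually attributed to Kazhdan.

\begin{lem}\label{lem:kazhdan}
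Let $(\varphi_k)$ be an approximation of $G$ and let $\omega$ be a non-principal ultrafilter on $\mathbb N$. Then
\[
\rho_\omega(A):=\lim_{k\to\omega}\rk_{G_k}(\varphi_k(A))
\]
is a Sylvester matrix rank function on $\C[G]$, and $\rho_\omega\geq\rk_G$.
\end{lem}

\begin{proof}
Given $A$ and $B$, for large $k$ we have $\varphi_k(1)=1$, $\varphi_k(AB)=\varphi_k(A)\varphi_k(B)$ and $\varphi_k(A^*)=\varphi_k(A)^*$. This gives the first claim.

Let $\mu$ and $\mu_k$ be the spectral measures of $A^*A$ and $\varphi_k(A)^*\varphi_k(A)$ with respect to the unnormalized von Neumann traces. Their supports lie in a common compact interval, since the operator norms are bounded in terms of the $\ell^1$-norms of the entries of $A$. Each moment of $\mu_k$ equals the corresponding moment of $\mu$ for large $k$. Hence $\mu_k\to\mu$ weakly, and
\[
\liminf_k\rk_{G_k}(\varphi_k(A))=\liminf_k\mu_k((0,\infty))\geq\mu((0,\infty))=\rk_G(A).\qedhere
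\]
\end{proof}

Thus $(\varphi_k)$ is convergent over $K$ if and only if $\rho_\omega\leq\rk_G$ on $K[G]$ for every $\omega$. The following cases are known; we include the short arguments.

\begin{lem}\label{lem:known}
Locally indicable groups, amenable groups and finitely presented simple groups satisfy the L\"uck approximation conjecture over $\C$.
\end{lem}

\begin{proof}
Fix an approximation $(\varphi_k)$ of $G$ and $A\in\Mat_{m\times n}(\C[G])$. Suppose that $G$ is locally indicable. The matrix $A$ is supported in a subgroup $H$ generated by a finite set $S$, and the groups $\langle\varphi_k(S)\rangle$ converge to $H$ as marked groups. Convergence of the ranks along such a sequence is the approximation theorem of \cite{JL20}.

Suppose that $G$ is amenable. Let $c_1,c_2,\dots$ span $\{c\in\C[G]^m:cA=0\}$, and let $C_l$ be the matrix with rows $c_1,\dots,c_l$. By \cite[Theorem 6.37]{Luck02}, the module $\Tor_1^{\C[G]}(\VN(G),\C[G]^n/\C[G]^mA)$ has dimension zero over the group von Neumann algebra $\VN(G)$. This says that $\rk_G(C_l)\to m-\rk_G(A)$. Since $C_lA=0$, row and column operations transform $\left(\begin{smallmatrix}A&I_m\\0&C_l\end{smallmatrix}\right)$ into $I_m\oplus0$. Therefore
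\[
\rho_\omega(A)\leq m-\rho_\omega(C_l)\leq m-\rk_G(C_l)\longrightarrow\rk_G(A).
\]

Suppose that $G$ is finitely presented and simple. For large $k$, the images of the generators under $\varphi_k$ satisfy the defining relations. They define a non-trivial, and hence injective, homomorphism $G\to G_k$. For large $k$ it agrees with $\varphi_k$ on the support of $A$, so $\rk_{G_k}(\varphi_k(A))=\rk_G(A)$.
\end{proof}

\subsection{Graphs of groups}

The fundamental group $G$ of a graph of groups acts on its Bass--Serre tree $T$, preserving an orientation \cite{Ser80}. We write $x$ for a vertex of $T$, $y$ for an edge, and $\sigma$ for either. Each edge is taken with its preferred orientation only, and has origin $o(y)$ and terminus $t(y)$. We fix orbit representatives whose stabilizers are the groups $G_v$ and $G_e$, with each $G_e$ contained in some $G_v$. The symbols $\sum_{[x]}$ and $\sum_{[y]}$ denote sums over these representatives.

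\section{Graphs of groups with finite edge groups}\label{sec:tree}

In this section $G$ is as in Theorem \ref{thm:approx}. Fix $n\geq1$ and a non-empty finite subtree $Y\subseteq T$, with vertex set $VY$ and edge set $EY$. For a vertex or edge $\sigma$ of $T$ put
\[
S_\sigma:=\{g\in G:\sigma\in gY\}.
\]
Then $hS_\sigma=S_{h\sigma}$ for $h\in G$, and $S_y\subseteq S_x$ whenever $x$ is an endpoint of $y$. Every $g\in G$ lies in exactly $|VY|$ of the sets $S_x$ and exactly $|EY|$ of the sets $S_y$.

We view elements of $\ell^2(G)^n$ as functions $G\to\C^n$. Let $P_\sigma\subseteq\C[G]^n$ consist of the finitely supported functions with support in $S_\sigma$. Let $\pi_\sigma$ be the orthogonal projection onto its closure $\overline{P_\sigma}$, that is, multiplication by the indicator function of $S_\sigma$.

The map $g\mapsto g^{-1}\sigma$ induces a bijection from $G_\sigma\backslash S_\sigma$ to $Y\cap G\sigma$. So a choice of coset representatives identifies $P_\sigma$ isometrically with the free module $\C[G_\sigma]^{n_\sigma}$, where $n_\sigma:=n|Y\cap G\sigma|$. In particular $P_\sigma=0$ outside finitely many orbits, and
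\begin{equation}\label{eq:euler}
\sum_{[x]}n_x-\sum_{[y]}n_y=n(|VY|-|EY|)=n.
\end{equation}
Since the edge groups are finite, every $P_y$ is finite dimensional over $\C$.

All the analysis needed in the paper is in the following statement.

\begin{prop}\label{prop:dimension}
Let $N\subseteq\ell^2(G)^n$ be a closed $G$-invariant subspace and put $N_y:=\pi_yN$ for every edge $y$. Let $N_x\subseteq\overline{P_x}$ be closed subspaces, indexed by the vertices of $T$, such that
\[
gN_x=N_{gx},\qquad\pi_xN\subseteq N_x,\qquad\pi_yN_x\subseteq N_y
\]
for all $g\in G$, all $x$ and all edges $y$ at $x$. Set
\[
\widetilde N:=\{\xi\in\ell^2(G)^n:\pi_x\xi\in N_x\text{ for all }x\}.
\]
Then $N\subseteq\widetilde N$ and
\[
\dim_G\widetilde N=\sum_{[x]}\dim_{G_x}N_x-\sum_{[y]}\dim_{G_y}N_y.
\]
\end{prop}

\begin{proof}
The inclusion is clear. Form the external Hilbert sums $C^0:=\bigoplus_xN_x$ and $C^1:=\bigoplus_yN_y$ over all vertices and all edges of $T$. By (D3) they are Hilbert $G$-modules, and their dimensions are the two sums in the statement. Define an equivariant map
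\[
\delta\colon C^0\to C^1,\qquad(\delta\zeta)_y:=\pi_y\zeta_{t(y)}-\pi_y\zeta_{o(y)}.
\]
It is bounded, because $\sum_y\|\pi_y\eta\|^2=|EY|\,\|\eta\|^2$ for every $\eta\in\ell^2(G)^n$. By (D2), it suffices to show that $\ker\delta\cong\widetilde N$ and that $\delta$ has dense image.

Since $\pi_y\pi_x=\pi_y$ when $x$ is an endpoint of $y$, the equivariant map $\xi\mapsto(\pi_x\xi)_x$ sends $\widetilde N$ into $\ker\delta$. It multiplies norms by $|VY|^{1/2}$. Conversely, let $\zeta\in\ker\delta$ and $g\in G$. For every edge $y$ of $gY$ we have $\zeta_{t(y)}(g)=\zeta_{o(y)}(g)$. As $gY$ is connected, $\zeta_x(g)$ takes the same value at all vertices $x$ of $gY$; call it $\xi(g)$. Then $|VY|\sum_g|\xi(g)|^2=\|\zeta\|^2$ and $\pi_x\xi=\zeta_x$ for all $x$. Hence $\xi\in\widetilde N$, and $\ker\delta\cong\widetilde N$.

Now fix an edge $y$ and a vector $\xi\in N$. Removing $y$ splits $T$ into two components. Let $T_y$ be the one containing $t(y)$, and define
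\[
\zeta_x:=\begin{cases}\pi_x\xi&\text{if }x\in T_y,\\0&\text{otherwise.}\end{cases}
\]
Then $\zeta\in C^0$, since $\pi_x\xi\in N_x$ and $\|\zeta\|^2\leq|VY|\,\|\xi\|^2$. An edge $y'\neq y$ has both endpoints in the same component, so $(\delta\zeta)_{y'}=0$. On the other hand, $(\delta\zeta)_y=\pi_y\xi$. As $N_y=\pi_yN$, the image of $\delta$ contains the whole summand $N_y$ of $C^1$. This holds for every $y$, so the image is dense.
\end{proof}

Now let $A\in\Mat_{m\times n}(\C[G])$ and put
\[
N:=(\C[G]^mA)^\perp\subseteq\ell^2(G)^n,
\]
so that $\dim_GN=n-\rk_G(A)$. Fix a vertex $x_0$, and take for $Y$ a finite subtree containing $g^{-1}x_0$ for every $g$ in the support of an entry of $A$. Then the rows of $A$ lie in $P_{x_0}$. For each edge $y$ define
\[
J_y:=P_y\cap N^\perp.
\]
A vector of $P_y$ is orthogonal to $N$ if and only if it is orthogonal to $\pi_yN$. As $P_y$ is finite dimensional, this gives
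\begin{equation}\label{eq:edge}
\pi_yN=P_y\ominus J_y.
\end{equation}
Call a subfield $K\subseteq\C$ \emph{admissible for $A$} if $A$ is a matrix over $K[G]$ and every $J_y$ is spanned over $\C$ by elements of $K[G]^n$. The field $\C$ is always admissible.

\begin{prop}\label{prop:formula}
Let $K$ be admissible for $A$. For the orbit representatives $x$ and $y$ whose orbits meet $Y$, there are matrices $A_x$ over $K[G_x]$ and $B_y$ over $K[G_y]$ such that
\[
\rho(A)\leq\sum_{[x]}\rho(A_x)-\sum_{[y]}\rho(B_y)
\]
for every Sylvester matrix rank function $\rho$ on $K[G]$, with equality for $\rho=\rk_G$.
\end{prop}

\begin{proof}
Write $P^K_\sigma:=P_\sigma\cap K[G]^n$ and $J^K_y:=J_y\cap K[G]^n$. For a vertex $x$, let $I_x\subseteq P_x^K$ be the $K$-span of
\begin{itemize}
\item the spaces $J_y^K$, where $y$ is an edge at $x$; and
\item the vectors $hr$, where $r$ is a row of $A$ and $h\in G$ satisfies $hx_0=x$.
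\end{itemize}
We have $gI_x=I_{gx}$ and $I_x\subseteq N^\perp$. The edges $y$ at $x$ with $P_y\neq0$ fall into at most $2|EY|$ orbits under $G_x$, and the elements $h$ with $hx_0=x$ form at most one coset of $G_x$. Since every $J_y^K$ is finite dimensional, $I_x$ is a finitely generated $K[G_x]$-module.

Let $A_x$ be a matrix whose rows generate $I_x$ in $P_x^K\cong K[G_x]^{n_x}$. Let $B_y$ be a matrix whose rows generate $J_y^K$ in $P_y^K\cong K[G_y]^{n_y}$.

We first prove the inequality. Consider the sequence of $K[G]$-modules
\[
\bigoplus_yP_y^K\xrightarrow{\ \partial\ }\bigoplus_xP_x^K\xrightarrow{\ \varepsilon\ }K[G]^n\longrightarrow0,
\]
where the sums are algebraic and run over all edges and vertices of $T$. Here $\partial$ is given on $P_y^K$ by the difference of the inclusions into $P^K_{t(y)}$ and $P^K_{o(y)}$, and $\varepsilon$ is the sum of the inclusions. As a sequence of vector spaces, it is the direct sum over $g\in G$ of the augmented chain complexes of the trees $gY$ with coefficients in $K^n$. Hence it is exact. Since $J_y^K\subseteq I_x$ for both endpoints $x$ of $y$, it induces an exact sequence
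\begin{equation}\label{eq:mv}
\bigoplus_yP_y^K/J_y^K\longrightarrow\bigoplus_xP_x^K/I_x\longrightarrow L\longrightarrow0,\qquad L:=K[G]^n\Big/\sum_xI_x.
\end{equation}

The sum of the modules $P^K_{x'}/I_{x'}$ over the orbit of $x$ is induced from the $K[G_x]$-module $P^K_x/I_x$. It is therefore presented over $K[G]$ by $A_x$, and its $\rho$-dimension is $n_x-\rho(A_x)$. The same applies to the edges, with $B_y$ in place of $A_x$. In particular, all the modules in \eqref{eq:mv} are finitely presented. Moreover, $L$ is a quotient of $K[G]^n/K[G]^mA$. Using \eqref{eq:sylv} twice and then \eqref{eq:euler}, we get
\begin{align*}
n-\rho(A)\geq\dim_\rho L&\geq\sum_{[x]}(n_x-\rho(A_x))-\sum_{[y]}(n_y-\rho(B_y))\\
&=n-\sum_{[x]}\rho(A_x)+\sum_{[y]}\rho(B_y).
\end{align*}

For the equality, let $N_x$ be the orthogonal complement of $I_x$ in $\overline{P_x}$. We check the hypotheses of Proposition \ref{prop:dimension}. Clearly $gN_x=N_{gx}$. Since $I_x\subseteq P_x\cap N^\perp$, we have $\pi_xN\subseteq N_x$. If $y$ is an edge at $x$, then $J_y$ lies in the complex span of $I_x$, because $K$ is admissible. So $\pi_yN_x$ is orthogonal to $J_y$, and it lies in $\pi_yN$ by \eqref{eq:edge}.

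A vector in $\widetilde N$ is orthogonal to every $I_x$, and so to all translates of the rows of $A$. Thus $\widetilde N=N$. Finally, $\dim_{G_x}N_x=n_x-\rk_{G_x}(A_x)$ by the definition of $N_x$, and $\dim_{G_y}\pi_yN=n_y-\rk_{G_y}(B_y)$ by \eqref{eq:edge}. Proposition \ref{prop:dimension} and \eqref{eq:euler} now give
\[
n-\rk_G(A)=n-\sum_{[x]}\rk_G(A_x)+\sum_{[y]}\rk_G(B_y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Apply Proposition \ref{prop:formula} with $K=\C$. If $\rho$ agrees with $\rk_G$ on every $\C[G_v]$, then it also does on every $\C[G_e]$. In that case the right-hand side of \eqref{eq:main} equals $\rk_G(A)$.
\end{proof}

\section{Approximation and base change}\label{sec:approx}

We now apply Theorem \ref{thm:formula} to the rank functions that come from approximations, from quotients, and from automorphisms of $\C$.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
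The restriction of an approximation to a subgroup is an approximation, and it is convergent if the original one is. Conversely, suppose that the restriction of $(\varphi_k)$ to each $G_v$ is convergent over $\C$, and let $\omega$ be a non-principal ultrafilter. The rank function $\rho_\omega$ of Lemma \ref{lem:kazhdan} agrees with $\rk_G$ on every $\C[G_v]$. So $\rho_\omega\leq\rk_G$ by Theorem \ref{thm:formula}, and $\rho_\omega=\rk_G$ by Lemma \ref{lem:kazhdan}. As $\omega$ is arbitrary, $(\varphi_k)$ is convergent over $\C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Part (i) follows from Theorem \ref{thm:approx} and Lemma \ref{lem:known}.

For (ii), let $\rho_k$ be the pull-back of $\rk_{G/L_k}$ to $\C[G]$. Every $G_v$ embeds in $G/L_k$, so $\rho_k$ agrees with $\rk_G$ on $\C[G_v]$. Hence $\rho_k\leq\rk_G$ by Theorem \ref{thm:formula}, and $\rho_k\to\rk_G$ pointwise by Theorem \ref{thm:approx}. Let $c_i$ be the number of orbits of $i$-cells of $X$, and let $D_i$ be the matrix over $\Z[G]$ of the $i$th boundary map. Then
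\[
\beta_i^{(2)}(X/L_k,G/L_k)=c_i-\rho_k(D_i)-\rho_k(D_{i+1}).
\]
The same formula with $\rk_G$ in place of $\rho_k$ computes $\beta_i^{(2)}(X,G)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
(i) An automorphism $\alpha$ of $\C$ induces a ring automorphism of $\C[G]$, so $\rk_G\circ\,\alpha$ is a Sylvester matrix rank function. By hypothesis it agrees with $\rk_G$ on every $\C[G_v]$. Theorem \ref{thm:formula} gives $\rk_G(\alpha(A))\leq\rk_G(A)$ for all $A$. The same inequality for $\alpha^{-1}$ and $\alpha(A)$ gives equality.

(ii) Let $A\in\Mat_n(K[G])$ have an eigenvalue $\lambda$ that is transcendental over $K$, and put $d:=n-\rk_G(A-\lambda)>0$. For each $j\in\Z$ there is an automorphism of $\C$ that fixes $K$ and sends $\lambda$ to $\lambda+j$. By (i), every eigenspace $E_j:=\ker(A-\lambda-j)$ has dimension $d$. Eigenspaces for distinct eigenvalues are linearly independent, so the sum map $E_1\oplus\dots\oplus E_l\to\ell^2(G)^n$ is injective. By (D2), $ld\leq n$ for every $l$, which is absurd.

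(iii) We claim that $K$ is admissible for every matrix $A$ over $K[G]$. The space $N^\perp$ is the closure of $\C[G]^mA$. By (D1) and (D2), a vector $p\in\C[G]^n$ lies in it if and only if adding $p$ as a row does not increase the rank. That is,
\[
J_y=\left\{p\in P_y:\rk_G\begin{pmatrix}A\\p\end{pmatrix}=\rk_G(A)\right\}.
\]
By (i), this space is invariant under $\Aut(\C/K)$. Its reduced row echelon basis, taken with respect to an ordering of the standard basis of $P_y$, is unique and hence fixed by $\Aut(\C/K)$. The fixed field of $\Aut(\C/K)$ is $K$, which proves the claim.

Proposition \ref{prop:formula} now gives Theorem \ref{thm:formula} over $K$. Theorem \ref{thm:approx} over $K$ follows as before, using the restriction of $\rho_\omega$ to $K[G]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:values}]
We have $\Lambda_K(H)\subseteq\Lambda_K(H')$ whenever $H\leqslant H'$. So $\sum_v\Lambda_K(G_v)$ lies in $\Lambda_K(G)$ and contains every $\Lambda_K(G_e)$. The reverse inclusion is the equality case of \eqref{eq:main}. This is available for $K=\C$ by Theorem \ref{thm:formula}, and for general $K$ under the independence hypothesis by Theorem \ref{thm:base}(iii).
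\end{proof}

\section{Analytic zero divisors in free products}\label{sec:zero}

Theorem \ref{thm:zero} does not follow formally from Theorem \ref{thm:formula}, because an alternating sum of ranks that are at least $1$ could lie strictly between $0$ and $1$. We return to Proposition \ref{prop:dimension} and choose $Y$ so that there is a relation at a vertex but none at an edge.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Clearly $\gamma(G)\leq\gamma(H_i)\leq1$ for all $i$. An element of $\C[G]$ involves only finitely many factors, so by induction it suffices to treat $G=H_1*H_2$. Its Bass--Serre tree has a single orbit of edges. This orbit is represented by an edge $y$ with trivial stabilizer, whose endpoints $x_1$ and $x_2$ represent the two vertex orbits and have stabilizers $H_1$ and $H_2$.

Let $0\neq a\in\C[G]$ and $N:=(\C[G]a)^\perp$. We must show that $\rk_G(a)\geq\min\{\gamma(H_1),\gamma(H_2)\}$, so we may assume that $N\neq0$. We use the notation of Section \ref{sec:tree} with $n=1$, writing $P_\sigma(Y)$ to display the subtree. Consider the finite subtrees $Y$ with at least one edge such that
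\begin{equation}\label{eq:relation}
P_{x_i}(Y)\cap N^\perp\neq0\quad\text{for some }i\in\{1,2\}.
\end{equation}
Such subtrees exist, since $a\in P_{x_1}(Y)$ when $Y$ is large enough. Choose one with the least number of edges.

We claim that $P_y(Y)\cap N^\perp=0$. If $Y$ has one edge, then $P_y(Y)$ is spanned by a group element. A group element cannot lie in the proper closed invariant subspace $N^\perp$, so the claim holds. Otherwise, remove a leaf of $Y$ together with its edge, to obtain a subtree $Y'$ with at least one edge. Let $x_j$ represent the vertex orbit that does not contain this leaf. Then $Y'\cap Gx_j=Y\cap Gx_j$, and so
\[
P_y(Y)\subseteq P_{x_j}(Y)=P_{x_j}(Y').
\]
By the minimality of $Y$, the last space meets $N^\perp$ trivially. This proves the claim. It follows that $\pi_yN=P_y(Y)$, which has dimension $n_y$.

By symmetry we may assume that \eqref{eq:relation} holds with $i=1$. Pick $0\neq p\in P_{x_1}(Y)\cap N^\perp$. Under the identification $P_{x_1}(Y)\cong\C[H_1]^{n_{x_1}}$, the vector $p$ is a non-zero row. The rank of a row is at least the rank of each of its entries, so $\rk_{H_1}(p)\geq\gamma(H_1)$.

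Apply Proposition \ref{prop:dimension} with $N_x:=\overline{\pi_xN}$. Its hypotheses hold because the spaces $\pi_{y'}N$ attached to the edges $y'$ are finite dimensional, and hence closed. The space $N_{x_1}$ is orthogonal to $\C[H_1]p$, so $\dim_{H_1}N_{x_1}\leq n_{x_1}-\gamma(H_1)$. Together with \eqref{eq:euler}, this gives
\[
1-\rk_G(a)=\dim_GN\leq\dim_G\widetilde N\leq(n_{x_1}-\gamma(H_1))+n_{x_2}-n_y=1-\gamma(H_1).
\]
Thus $\rk_G(a)\geq\gamma(H_1)$, as required.
\end{proof}

\section{Further comments and questions}\label{sec:comments}

Proposition \ref{prop:dimension} holds for arbitrary edge groups, with the same proof, if $N_y$ is defined as the closure of $\pi_yN$. Finiteness of the edge groups is needed for \eqref{eq:edge} and for the finite generation of $J_y$. When $G_y$ is infinite, we do not know whether the orthogonal complement of $\pi_yN$ in $\overline{P_y}$ can be described by matrices over $\C[G_y]$.

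\begin{q}
Does Theorem \ref{thm:approx} hold for infinite cyclic edge groups?
\end{q}

The choice of coefficients also matters. If $A$ has rational coefficients, we could show that the spaces $J_y$ are defined over $\Q$ only by using the independence conjecture. Our hypothesis on the vertex groups is therefore approximation over $\C$, or approximation over $K$ together with independence.

\begin{q}
If $H_1$ and $H_2$ are only assumed to satisfy the L\"uck approximation conjecture over $\Q$, does $H_1*H_2$ satisfy it over $\Q$?
\end{q}

Finally, the usual route to approximation goes through the determinant conjecture \cite[Conjecture 13.2]{Luck02}. Our argument uses no determinants, and it does not decide whether that conjecture is closed under free products.

\end{document}
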